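\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]

\begin{document}

\title{A short proof for set systems with strongly restricted intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\alpha=(a_1,\ldots,a_k)\in\mathbb F_2^k$, let $f_\alpha(n)$ be the largest size of a family of subsets of $[n]$ in which any $i\le k$ distinct members share $a_i$ points modulo $2$. Wei, Zhang and Ge proved that, whatever $k$ is, at most $2^{2^{\ell+1}-1}$ vectors $\alpha$ satisfy $f_\alpha(n)=\Omega(n^{1/(2^\ell-1)})$, and that all others satisfy $f_\alpha(n)=O(n^{1/2^\ell})$. We give a self-contained proof of about one page. For the lower bound, we put a point in each cell of the Venn diagram that is forced to be odd. For the upper bound, we write down two lists of sets whose intersection matrix is the identity modulo $2$. The same two steps recover the sharp asymptotics of Dong, Ouyang and Wei with a bounded error term, and they work for every modulus.
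\end{abstract}

\section{Introduction}

An oddtown is a family of sets of odd size whose pairwise intersections are even. In an eventown, the sets and their pairwise intersections are all even. By theorems of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, the largest such families on $n$ points have $n$ and $2^{\lfloor n/2\rfloor}$ members, respectively. These are standard first examples of the linear algebra method~\cite{BF}.

Johnston and O'Neill~\cite{JO} extended both problems to intersections of more than two sets. Fix a \emph{pattern} $\alpha=(a_1,\ldots,a_k)\in\mathbb F_2^k$. A family $\mathcal F\subseteq 2^{[n]}$ is \emph{$\alpha$-intersecting} if $|F_1\cap\cdots\cap F_i|\equiv a_i\pmod 2$ whenever $1\le i\le k$ and $F_1,\ldots,F_i\in\mathcal F$ are distinct. The largest size of such a family is denoted by $f_\alpha(n)$. All asymptotic notation refers to $n\to\infty$ with $\alpha$ fixed.

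O'Neill and Verstra\"ete~\cite{OV} had found the order of $f_\alpha(n)$ when $\alpha$ is a block of at most $k/2$ ones followed by zeros. Johnston and O'Neill treated the patterns of length at most four and asked the following.

\begin{question}[\cite{JO}]\label{question}
Is the number of $\alpha\in\mathbb F_2^k$ with $f_\alpha(n)=\Omega(\sqrt n)$ bounded independently of $k$?
\end{question}

The main theorem of Wei, Zhang and Ge shows that it is. We state the theorem together with the criterion and the exact count that their proof provides.

\begin{theorem}[{\cite[Theorem I.2 and Remark V.1]{WZG}}]\label{thm_main}
Let $\ell\ge1$, $k\ge2$, $q=2^\ell$ and $\alpha\in\mathbb F_2^k$. If $a_j=a_{j+q}$ for all $j\in[q,k-q]$, then $f_\alpha(n)=\Omega(n^{1/(q-1)})$. Otherwise $f_\alpha(n)=O(n^{1/q})$. In particular, exactly $2^{\min\{k,2q-1\}}\le 2^{2^{\ell+1}-1}$ patterns of length $k$ satisfy $f_\alpha(n)=\Omega(n^{1/(2^\ell-1)})$, and the rest satisfy $f_\alpha(n)=O(n^{1/2^\ell})$.
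\end{theorem}

Dong, Ouyang and Wei~\cite{DOW} later determined $f_\alpha(n)$ asymptotically for every $\alpha$, which gives a second route to Theorem~\ref{thm_main}. The two papers follow a common plan. They realize special patterns by stars and their complements, through congruences for binomial coefficients. They expand $\alpha$ in a basis of these patterns and glue the corresponding families with the partition sum lemma of~\cite{JO}. The upper bound is proved directly only for patterns that produce an oddtown. It is carried over to other patterns by a substitution (or replacement) lemma, which in turn depends on the lower bound.

Our purpose is to prove Theorem~\ref{thm_main} directly. We use no basis of patterns, no congruence condition on the size of the family, no gluing and no reduction between patterns. The two bounds are independent of each other, and each comes from one parity computation.

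The quantity that appears in both computations is the finite difference
\begin{equation}\label{eq_d}
d(j,t):=\sum_{U\subseteq[t]}a_{j+|U|}=\sum_{i=0}^t\binom ti a_{j+i}\in\mathbb F_2\qquad(j\ge1,\ t\ge0).
\end{equation}
By inclusion--exclusion, it is the parity of the number of points lying in $j$ given members and outside $t$ other given members. Pascal's rule gives
\begin{equation}\label{eq_pascal}
d(j,t+1)=d(j,t)+d(j+1,t).
\end{equation}
Call $\alpha$ \emph{$t$-flat} if $d(j,t)=0$ for all $j\in[t,k-t]$. The $1$-flat patterns are the two constant ones, and every pattern is $t$-flat when $t>k/2$.

With one more paragraph for each bound, our argument also gives the theorem of~\cite{DOW} in the following form. There the parameters $t$ and $g$ are called the level and the grade and are defined through a basis expansion, and the error term is stated as $o(n^{1/t})$.

\begin{theorem}[cf.~\cite{DOW}]\label{thm_sharp}
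Let $\alpha\in\mathbb F_2^k$ be nonconstant, and let $t$ be the largest integer such that $\alpha$ is not $t$-flat. Put $g=1$ if $d(t,t)=1$, and $g=2$ otherwise. Then
$$f_\alpha(n)=(t!\,n/g)^{1/t}+O(1).$$
\end{theorem}

Several ingredients have earlier sources. Our construction is classical M\"obius inversion on a Venn diagram, and its layers are the stars and complements of stars used in~\cite{JO,OV,WZG,DOW}. Restricting a family to the intersection of a few members is the trace argument of~\cite{JO}. Applying a rank bound to $t$-wise intersections goes back to~\cite{OV} and is used in~\cite[Lemma IV.1]{WZG}. The step that removes the need for a substitution lemma is to pair these intersections with products of $t$ differences. Such products are familiar as generators of null designs~\cite{GJ,GLL}.

Section~\ref{sec_lower} gives the lower bound and Section~\ref{sec_upper} the upper bound. Section~\ref{sec_main} combines them to prove Theorem~\ref{thm_main}, and nothing after it is needed for that theorem. Section~\ref{sec_sharp} proves Theorem~\ref{thm_sharp}, and Section~\ref{sec_conclusion} concludes. Other moduli are treated in the Appendix.

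Notations: $[r,s]$ is the set of integers $i$ with $r\le i\le s$, which may be empty, and $[s]=[1,s]$. Symmetric difference is written $\triangle$. In Sections~\ref{sec_lower}--\ref{sec_sharp}, congruences are modulo $2$.

\section{One Construction}\label{sec_lower}

If the parities of all intersections of $m$ sets are prescribed, then so is the parity of each cell of their Venn diagram. We place one point in every odd cell.

\begin{construction}\label{con}
Given a sequence $a_1,a_2,\ldots$ in $\mathbb F_2$ and an integer $m\ge1$, let $X$ consist of the nonempty sets $S\subseteq[m]$ for which
$$d(|S|,m-|S|)=\sum_{S\subseteq T\subseteq[m]}a_{|T|}$$
equals $1$. For $i\in[m]$, let $E_i=\{S\in X:i\in S\}$.
\end{construction}

These sets have the intended pattern: for every nonempty $I\subseteq[m]$,
\begin{equation}\label{eq_pattern}
\Big|\bigcap_{i\in I}E_i\Big|\equiv\sum_{I\subseteq S\subseteq T\subseteq[m]}a_{|T|}
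=\sum_{I\subseteq T\subseteq[m]}2^{|T\setminus I|}a_{|T|}=a_{|I|}.
\end{equation}
Flatness makes the ground set $X$ small.

\begin{lemma}\label{lem_lower}
If $t\ge2$ and $\alpha$ is $t$-flat, then $f_\alpha(n)=\Omega(n^{1/(t-1)})$.
\end{lemma}
\begin{proof}
Extend $\alpha$ to an infinite sequence with $d(j,t)=0$ for all $j\ge t$. To do so, pad with zeros up to position $2t-1$ if necessary, and obtain each further term $a_{j+t}$ from the equation $d(j,t)=0$, where it has coefficient $1$. By~\eqref{eq_pascal} and induction on $r$,
\begin{equation}\label{eq_zero}
d(j,r)=0\quad\text{for all } j,r\ge t.
\end{equation}
So in Construction~\ref{con}, every $S\in X$ has $|S|<t$ or $m-|S|<t$, and hence $|X|\le 2tm^{t-1}$. Add two new points of its own to each $E_i$. This makes the sets distinct and preserves~\eqref{eq_pattern}. For every $m$, we obtain an $\alpha$-intersecting family of $m$ sets on at most $(2t+2)m^{t-1}$ points.
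\end{proof}

\section{One Lemma for the Upper Bound}\label{sec_upper}

\begin{lemma}\label{lem_upper}
Suppose that $t\ge1$ and $d(j,t)=1$ for some $j\in[t,k-t]$. If an $\alpha$-intersecting family on $n$ points has $m\ge j+t$ members, then $\binom{m-j}{t}\le n$. Consequently, $f_\alpha(n)\le(t!\,n)^{1/t}+k$.
\end{lemma}
\begin{proof}
Set aside $j-t$ members and let $W$ be their intersection (the whole ground set if $j=t$). Call the remaining members $G_1,\ldots,G_t$ and $F_1,\ldots,F_{m-j}$. For each $t$-set $B=\{b_1<\cdots<b_t\}\subseteq[m-j]$, define
$$P_B=W\cap F_{b_1}\cap\cdots\cap F_{b_t},\qquad
Q_B=(F_{b_1}\triangle G_1)\cap\cdots\cap(F_{b_t}\triangle G_t).$$
Take two such $t$-sets $A$ and $B$, and let $D=\{i\in[t]:b_i\notin A\}$. Over $\mathbb F_2$, the indicator function of $Q_B$ is $\prod_i(1_{F_{b_i}}+1_{G_i})$. Expanding this product gives
\begin{equation}\label{eq_gram}
|P_A\cap Q_B|\equiv\sum_{U\subseteq[t]}\Big|P_A\cap\bigcap_{i\in U}G_i\cap\bigcap_{i\in[t]\setminus U}F_{b_i}\Big|
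\equiv\sum_{U\subseteq[t]}a_{j+|U\cup D|}.
\end{equation}
For the second step, note that $P_A$ is an intersection of $j$ members, that the index $i$ brings in a further member exactly when $i\in U\cup D$, and that $j+t\le k$.

If $A=B$, then $D=\emptyset$ and the last sum is $d(j,t)=1$. If $A\ne B$, pick $i\in D$. The terms for $U$ and $U\triangle\{i\}$ are equal, so the sum is $0$. Thus the indicator vectors of the $\binom{m-j}{t}$ sets $P_A$ are linearly independent over $\mathbb F_2$, and $\binom{m-j}{t}\le n$. This gives $(m-j-t)^t\le t!\,n$, and the bound on $f_\alpha(n)$ follows.
\end{proof}

\section{A Proof of Theorem~\ref{thm_main}}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $q$ is a power of $2$, we have $(1+x)^q=1+x^q$ over $\mathbb F_2$, and so $d(j,q)=a_j+a_{j+q}$. The condition in the theorem therefore says that $\alpha$ is $q$-flat. If it holds, Lemma~\ref{lem_lower} gives $f_\alpha(n)=\Omega(n^{1/(q-1)})$. If it fails, Lemma~\ref{lem_upper} gives $f_\alpha(n)=O(n^{1/q})$. These two estimates exclude each other. The condition leaves the first $\min\{k,2q-1\}$ entries of $\alpha$ free and determines the others, which gives the count.
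\end{proof}

\begin{remark}
For any $t\ge2$, the same reasoning shows that exactly $2^{\min\{k,2t-1\}}$ patterns satisfy $f_\alpha(n)=\Omega(n^{1/(t-1)})$. Taking $t=3$ recovers the optimal bound $2^5$ in Question~\ref{question}, first obtained in~\cite{DOW}.
\end{remark}

\section{A Proof of Theorem~\ref{thm_sharp}}\label{sec_sharp}

To find the leading constant, we count the two largest layers of $X$ and apply Lemma~\ref{lem_upper} on both sides of one member. The latter step is again a trace argument, and we claim no novelty for it.

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
The pattern $\alpha$ is $(t+1)$-flat. Extend it as in Lemma~\ref{lem_lower}, so that $d(j,r)=0$ for all $j,r\ge t+1$. Put $b=d(t,t+1)$ and $c=d(t+1,t)$. By~\eqref{eq_pascal},
$$b+c=d(t,t),\qquad d(t,r)=b\ \text{ and }\ d(r,t)=c\quad\text{for all } r\ge t+1.$$
If $g=1$, exactly one of $b,c$ equals $1$. If $g=2$, then $d(j,t)=1$ for some $j\in[t+1,k-t]$, because $\alpha$ is not $t$-flat. In that case $k\ge2t+1$ and $b=c=1$.

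For the lower bound, use Construction~\ref{con} with $m>k$. Of the two layers $|S|=t$ and $|S|=m-t$, exactly $g$ lie in $X$. Every other $S\in X$ has $|S|<t$ or $m-|S|<t$. Hence $|X|=gm^t/t!+O(m^{t-1})$, which is at most $n$ for $m=\lfloor(t!\,n/g)^{1/t}\rfloor-C$ with $C$ a large constant. No extra points are needed to make the sets distinct. Indeed, suppose $E_i=E_{i'}$ with $i\ne i'$, and choose $r<k$ with $a_r\ne a_{r+1}$. Applying~\eqref{eq_pattern} to an $r$-set $I$ containing $i$ but not $i'$, and then to $I\cup\{i'\}$, gives a contradiction.

For $g=1$, the upper bound is Lemma~\ref{lem_upper}. Let $g=2$, and fix a member $H$ of an $\alpha$-intersecting family of size $m>2t$. The traces of the other $m-1$ members on $H$ have pattern $(a_{i+1})_{i<k}$, and their traces on $[n]\setminus H$ have pattern $(a_i+a_{i+1})_{i<k}$. For these two patterns, the difference~\eqref{eq_d} at $(t,t)$ equals $c=1$ and $b=1$, respectively. The proof of Lemma~\ref{lem_upper} uses only that the sets have distinct labels, so it applies to both lists of traces. Thus $|H|$ and $n-|H|$ are both at least $\binom{m-1-t}{t}$, and $m\le(t!\,n/2)^{1/t}+2t$.
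\end{proof}

\section{Conclusion}\label{sec_conclusion}

Theorem~\ref{thm_main} reduces to a single alternative. If the differences $d(j,t)$ with $j\in[t,k-t]$ all vanish, then $m$ sets need only $O(m^{t-1})$ cells of their Venn diagram. If one of them does not, then $m$ sets produce $\Omega(m^t)$ independent vectors. The Appendix shows that this alternative fixes the order of growth for every modulus, but our bounds there need not have matching constants.

\begin{problem}
For a modulus $M\ge3$ and a nonconstant pattern $\alpha\in\mathbb Z_M^k$, determine the maximum size of an $\alpha$-intersecting family modulo $M$ up to a factor $1+o(1)$.
\end{problem}

\appendices
\section{Intersecting families modulo an arbitrary integer}

Let $M\ge2$ and $\alpha\in\mathbb Z_M^k$, and define $f_\alpha(M,n)$ like $f_\alpha(n)$, with congruences modulo $M$. Put $d(j,t)=\sum_{i}(-1)^i\binom ti a_{j+i}\in\mathbb Z_M$, and define $t$-flatness as before.

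\begin{theorem}\label{thm_mod}
If $t\ge2$ and $\alpha$ is $t$-flat, then $f_\alpha(M,n)=\Omega(n^{1/(t-1)})$. If $t\ge1$ and $\alpha$ is not $t$-flat, then $f_\alpha(M,n)\le(t!\,n)^{1/t}+k$.
\end{theorem}
\begin{proof}
For the first claim, we have $d(j,r+1)=d(j,r)-d(j+1,r)$, and $a_{j+t}$ has coefficient $\pm1$ in $d(j,t)$. So $\alpha$ again extends to a sequence satisfying~\eqref{eq_zero}. In Construction~\ref{con}, take $w(S)\in[0,M-1]$ copies of each nonempty $S\subseteq[m]$, where
$$w(S)\equiv d(|S|,m-|S|)=\sum_{S\subseteq T\subseteq[m]}(-1)^{|T\setminus S|}a_{|T|}\pmod M.$$
The sum of $(-1)^{|T\setminus S|}$ over $I\subseteq S\subseteq T$ is $0$ unless $T=I$, so $|\bigcap_{i\in I}E_i|\equiv a_{|I|}\pmod M$. After adding $M$ new points to each $E_i$, we have $m$ distinct sets on $O(m^{t-1})$ points.

For the second claim, choose $j\in[t,k-t]$ with $d(j,t)\ne0$, and represent $d(j,t)$ by $c\in[M-1]$. In the proof of Lemma~\ref{lem_upper}, replace $Q_B$ by the integer vector $v_B=\prod_i(1_{F_{b_i}}-1_{G_i})$. Then~\eqref{eq_gram} becomes
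$$\Gamma_{A,B}:=\langle1_{P_A},v_B\rangle\equiv\sum_{U\subseteq[t]}(-1)^{|U|}a_{j+|U\cup D|}\pmod M.$$
The same pairing of terms shows that $\Gamma\equiv c\,\mathrm{Id}\pmod M$. Let $e=\gcd(c,M)$. Modulo $M/e>1$, the integer matrix $\Gamma/e$ is a unit times the identity, so $\det\Gamma\ne0$. As $\Gamma$ has rank at most $n$ over $\mathbb Q$, we again get $\binom{m-j}{t}\le n$.
\end{proof}

Hence every nonconstant $\alpha$ satisfies $f_\alpha(M,n)=\Theta(n^{1/t})$, where $t$ is the largest integer such that $\alpha$ is not $t$-flat. If $M=p$ is prime and $q=p^\ell$ with $\ell\ge1$, then $d(j,q)=a_j-a_{j+q}$. So exactly $p^{\min\{k,2q-1\}}$ patterns satisfy $f_\alpha(p,n)=\Omega(n^{1/(q-1)})$, and the rest satisfy $f_\alpha(p,n)=O(n^{1/q})$. This is the modulo $p$ form of Theorem~\ref{thm_main} stated in the Appendix of~\cite{WZG}.

\end{document}
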